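# A short proof of the Toda equations for the recurrence coefficients of generalized Jacobi polynomials.

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the singular points $x_k$ of a weight $\prod(x-x_k)^{\alpha_k}$ move, the recurrence coefficients of its orthogonal polynomials obey Toda equations, which Magnus derived from isomonodromy. We prove these equations, for complex weights on complex arcs and with no positivity condition on the exponents, by reading the leading terms of two series at infinity. Translation invariance splits Laguerre's polynomials $\Theta_n$ and $\Omega_n$, divided by $\prod(z-x_k)$, into partial fractions whose numerators are the required derivatives. The Schlesinger equations follow from the same ingredients, and the weight with three factors serves as an example.

## 1. Introduction: moving singular points and recurrence coefficients.

Consider polynomials $p_n$ that are orthonormal for a weight $w$ on a set $S$,
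$$\int_S p_n(x)p_r(x)\,w(x)\,dx=\delta_{n,r},\tag{1}$$
and their recurrence relation
$$a_{n+1}p_{n+1}(x)=(x-b_n)p_n(x)-a_np_{n-1}(x).\tag{2}$$
For $w=\prod_1^m(x-x_k)^{\alpha_k}$, with points $x_k$ depending on a parameter $t$, the main theorem of Magnus [Mag1, Theorem 2] expresses $\dot a_n$ and $\dot b_n$ through two polynomials $\Theta_n$ and $\Omega_n$ which go back to Laguerre [Lag]. It is restated as Theorem 2 below. Equations of this kind have been reached in several ways.

1. In [Mag1], following the Chudnovskys (see [Chu]), one builds a $2\times2$ differential system in $z$ and computes its monodromy. A local study at each $x_k$ gives the Schlesinger equations, and the theorem is extracted from their entries.

2. Magnus later gave an elementary proof [Mag2], the shortest earlier one that we know. Differentiating (1) brings in the values at $x_k$ of the functions of the second kind. These values are then matched with $\Theta_n(x_k)$ and $\Omega_n(x_k)$ by means of Laguerre's differential relations and a Casorati identity. The values must be finite, so the proof is given only for real weights with $\alpha_k>0$, and its author calls it incomplete.

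3. The ladder operator method [CI] [DZ] obtains the differential relations by integration by parts and the Christoffel–Darboux formula, and then differentiates (1). It meets the same singular integrals; ladder operators for exponents $>-1$ are worked out in [LL]. See [FO] for a comparison with the first method.

4. General semi-classical weights on complex contours are treated in [BEH], through semi-infinite deformation matrices folded into $2\times2$ systems.

All these methods compute the derivative in $z$ and the derivatives in the $x_k$, and then compare the results. But the first derivative is minus the sum of the others, since nothing changes when $z$ and all the $x_k$ are translated together. If this is used at the outset, both the computation in $z$ and the comparison disappear. We shall need no differential equation in $z$, no monodromy, no Christoffel–Darboux or Casorati identity, and no value of a function of the second kind at a singular point.

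The ingredients are not new. Showing that a bilinear expression is a polynomial and then evaluating it at infinity is Laguerre's device; Haine [Hai, §2] applies it to derivatives with respect to point masses. A parameter equation for the Stieltjes function, like (11) below, is used in [RW]. Translation invariance is a familiar property of Schlesinger systems, and it occurs for orthogonal polynomials in [BEH, §2]. Our contribution is to apply it directly to the definition of $\Theta_n$ and $\Omega_n$.

Section 2 fixes the setting, and Sections 3 and 4 contain the whole proof. Sections 5 and 6 are complements. The exponential weights of [Mag1, §§6–9] lie outside the theorem and are not discussed.

## 2. Generalized Jacobi weights and formal orthogonal polynomials.

**Definition.** Let $x_1,\dots,x_m$ be distinct complex numbers. Let $S$ consist of finitely many bounded, piecewise smooth, oriented arcs $S_j$, which have their ends among the $x_k$ and otherwise avoid these points. A *generalized Jacobi weight* is given by
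$$w(x)=C_j\prod_{k=1}^m(x-x_k)^{\alpha_k}\qquad\text{on }S_j,\tag{3}$$
with a continuous branch on each arc. The $C_j$ and $\alpha_k$ are arbitrary complex numbers, except that $\alpha_k$ is not a negative integer when $x_k$ is the end of an arc.

When the $x_k$ move, the arcs and branches follow by continuity, while the $C_j$ and $\alpha_k$ stay fixed. This is the deformation considered in [Mag1, §4] and spelled out in [Mag2]. We write $\partial_k=\partial/\partial x_k$, and a prime denotes $\partial/\partial z$.

Integrals have their usual regularized meaning. Suppose that an arc starts at $x_k$, with $\alpha_k\notin\mathbb Z$, and let $\xi$ be a nearby point of the arc. For $g$ holomorphic near $x_k$,
$$\int_{x_k}^{\xi}g\,w\,dx=\frac1{e^{2\pi i\alpha_k}-1}\oint g\,w\,dx,\tag{4}$$
where the loop starts at $\xi$ and turns once counterclockwise about $x_k$. If $\operatorname{Re}\alpha_k>-1$, this is seen by shrinking the loop onto the arc; otherwise it defines the left side. Terminal points of arcs are treated by reversing the orientation. All the non-integer exponents of [Mag1] are thus admitted, and so are the exponents $0,1,2,\dots$

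After the replacement (4), the paths can be held fixed while the $x_k$ vary slightly. The only exceptions are the ends with $\alpha_k\in\{0,1,2,\dots\}$, where the integrand is holomorphic. So the integrals below are holomorphic in $x_1,\dots,x_m$, and Leibniz's rule applies to them.

Let $\mu_i=\int_Sx^iw\,dx$. As in [Mag1], we assume that the orthogonal polynomials exist, that is, that the Hankel determinants of the $\mu_i$ are nonzero at the configuration considered. Each formula below involves only finitely many of these determinants, which remain nonzero at nearby configurations.

Let $P_n$ be the monic orthogonal polynomials, and let $h_n=\int_SP_n^2w\,dx\neq0$. For large $|z|$, put
$$f(z)=\int_S\frac{w(x)}{z-x}\,dx,\qquad E_n(z)=\int_S\frac{P_n(x)w(x)}{z-x}\,dx=f(z)P_n(z)-Q_n(z),\tag{5}$$
where $Q_n(z)=\int_S\frac{P_n(z)-P_n(x)}{z-x}\,w\,dx$ is a polynomial. By orthogonality,
$$P_n=z^n-s_nz^{n-1}+\cdots,\qquad E_n=h_nz^{-n-1}+O(z^{-n-2}),\tag{6}$$
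where the first formula defines $s_n$, with $s_0=0$. These series converge locally uniformly in the $x_k$, and may be differentiated term by term. Since $p_n=h_n^{-1/2}P_n$, the two highest coefficients in (2) give
$$a_n^2=h_n/h_{n-1},\qquad b_n=s_{n+1}-s_n.\tag{7}$$

Finally, define the polynomials $W$ and $V$ by
$$W=\prod_{k=1}^m(z-x_k),\qquad \frac{2V}{W}=\sum_{k=1}^m\frac{\alpha_k}{z-x_k},\tag{8}$$
and define $\Theta_n$ and $\Omega_n$ by $\Omega_0=V$ and
$$\begin{aligned}
h_n\Theta_n&=W(E_nP_n'-E_n'P_n)+2VE_nP_n&&(n\ge0),\\
h_{n-1}\Omega_n&=W(E_{n-1}P_n'-E_n'P_{n-1})+V(E_{n-1}P_n+E_nP_{n-1})&&(n\ge1).
\end{aligned}\tag{9}$$
These are formulas (13) and (15) of [Mag1] in monic normalization, the function $\varepsilon_n$ of that paper being $h_n^{-1/2}E_n$. We assume nothing about $\Theta_n$ and $\Omega_n$, not even that they are polynomials.

## 3. Two differential relations.

**Proposition.** *For a generalized Jacobi weight,*
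$$P_n'=-\sum_{k=1}^m\partial_kP_n,\qquad E_n'=-\sum_{k=1}^m\partial_kE_n,\tag{10}$$
*and, for each $k$,*
$$(z-x_k)\,\partial_kf+\alpha_kf=\partial_k\mu_0.\tag{11}$$

Indeed, adding the same small number $u$ to all the $x_k$ translates $S$ and $w$. It therefore changes $P_n(z)$ and $E_n(z)$ into $P_n(z-u)$ and $E_n(z-u)$. The derivative at $u=0$ gives (10).

For (11), apply $\partial_k$ to
$$(z-x_k)f-\mu_0=\int_S\frac{(x-x_k)\,w(x)}{z-x}\,dx.$$
An end term could arise only at $x=x_k$ with $\alpha_k\in\{0,1,2,\dots\}$, and the integrand vanishes there. Since $\partial_k[(x-x_k)w]=-(\alpha_k+1)w$, we obtain
$$(z-x_k)\partial_kf-f-\partial_k\mu_0=-(\alpha_k+1)f.\qquad\square$$

## 4. Partial fractions and Toda equations.

**Theorem 1.** *For every $n\geq0$,*
$$\frac{\Theta_n}{W}=\sum_{k=1}^m\frac{\partial_k\log h_n}{z-x_k},\qquad
\frac{\Omega_n}{W}=\sum_{k=1}^m\frac{\partial_ks_n+\alpha_k/2}{z-x_k}.\tag{12}$$
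*In particular, $\Theta_n$ and $\Omega_n$ are polynomials.*

Indeed, the formula for $\Omega_0$ is (8). For the others, let $r=n$ or $r=n-1\geq 0$, and insert (8) and (10) in (9). This writes $h_n\Theta_n/W$ (for $r=n$) and $h_{n-1}\Omega_n/W$ (for $r=n-1$) as $\sum_kT_k/(z-x_k)$, with
$$T_k=(z-x_k)\,(P_r\,\partial_kE_n-E_r\,\partial_kP_n)+\frac{\alpha_k}2\,(E_rP_n+E_nP_r).\tag{13}$$
Substitute $E_i=fP_i-Q_i$. The two terms $fP_r\,\partial_kP_n$ cancel, leaving
$$T_k=P_rP_n\big[(z-x_k)\partial_kf+\alpha_kf\big]+(z-x_k)(Q_r\,\partial_kP_n-P_r\,\partial_kQ_n)-\frac{\alpha_k}2(Q_rP_n+Q_nP_r).$$
By (11), $T_k$ is a polynomial in $z$.

On the other hand, (6) gives $\partial_kP_n=-(\partial_ks_n)z^{n-1}+\cdots$ and $\partial_kE_n=(\partial_kh_n)z^{-n-1}+\cdots$. So, from (13), as $z\to\infty$,
$$T_k\to\partial_kh_n\quad(r=n),\qquad\quad T_k\to h_{n-1}\Big(\partial_ks_n+\frac{\alpha_k}2\Big)\quad(r=n-1).$$
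A polynomial with a finite limit at infinity is equal to that limit, and (12) follows. $\square$

**Theorem 2** (Magnus). *Let the points $x_k$ of a generalized Jacobi weight be differentiable functions of $t$, and let a dot denote $d/dt$. Then*
$$\frac{\dot a_n}{a_n}=\frac12\sum_{k=1}^m\frac{\big(\Theta_n(x_k)-\Theta_{n-1}(x_k)\big)\,\dot x_k}{W'(x_k)}\qquad(n\ge1),\tag{14}$$
$$\dot b_n=\sum_{k=1}^m\frac{\big(\Omega_{n+1}(x_k)-\Omega_n(x_k)\big)\,\dot x_k}{W'(x_k)}\qquad(n\ge0).\tag{15}$$

Indeed, the residues of (12) at $x_k$, together with (7), give
$$\frac{\Theta_n(x_k)-\Theta_{n-1}(x_k)}{W'(x_k)}=\partial_k\log a_n^2,\qquad
\frac{\Omega_{n+1}(x_k)-\Omega_n(x_k)}{W'(x_k)}=\partial_kb_n.$$
So (14) and (15) are the chain rule. $\square$

## 5. The Schlesinger equations.

The proof in [Mag1] passes through a closed nonlinear system for each fixed $n\ge1$. We did not need that system, but it can be recovered by the same argument. Put
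$$Z=\begin{pmatrix}P_n&E_n\\ P_{n-1}/h_{n-1}&E_{n-1}/h_{n-1}\end{pmatrix}
=G\begin{pmatrix}1&f\\0&1\end{pmatrix}=R\begin{pmatrix}z^n&0\\0&z^{-n}\end{pmatrix}.$$
Up to normalization this is the matrix of [FIK], and the first factorization is the usual link between Padé approximation and Schlesinger transformations [Chu] [MT].

By (5), $G$ is a polynomial matrix, and by (6), $R=I+R_1/z+\cdots$. Hence the polynomial $\det G=\det R$ equals $1$. It follows that $G^{-1}$ is a polynomial matrix and that $R_1$ has trace zero, so
$$R_1=\begin{pmatrix}-s_n&h_n\\1/h_{n-1}&s_n\end{pmatrix}.$$
Let $Y=Z\operatorname{diag}\big(1,\prod_j(z-x_j)^{-\alpha_j}\big)$, with any local branch. From (11),
$$(z-x_k)(\partial_kY)Y^{-1}=(z-x_k)(\partial_kG)G^{-1}+G\begin{pmatrix}0&\partial_k\mu_0\\0&\alpha_k\end{pmatrix}G^{-1}$$
is a polynomial in $z$. By the second factorization, it tends to $\partial_kR_1+\operatorname{diag}(0,\alpha_k)$ at infinity. It is therefore constant in $z$; call it $-A_k$. Theorem 1 gives
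$$A_k=\frac1{W'(x_k)}\begin{pmatrix}\Omega_n(x_k)-V(x_k)&-h_n\Theta_n(x_k)\\ \Theta_{n-1}(x_k)/h_{n-1}&-\Omega_n(x_k)-V(x_k)\end{pmatrix}.$$
Translation invariance gives $Y'=-\sum_k\partial_kY$, so that
$$\partial_kY=-\frac{A_k}{z-x_k}\,Y,\qquad Y'=\sum_{k=1}^m\frac{A_k}{z-x_k}\,Y.\tag{16}$$
The second equation is Laguerre's differential system, which here comes at the end.

For $j\ne k$, the residue at $z=x_k$ of $(\partial_j\partial_kY-\partial_k\partial_jY)Y^{-1}=0$ yields $\partial_jA_k=[A_j,A_k]/(x_j-x_k)$. Also $\sum_j\partial_jA_k=0$, because $A_k$ is unchanged by a common translation of the points. Thus
$$\dot A_k=\sum_{j\ne k}\frac{\dot x_j-\dot x_k}{x_j-x_k}\,[A_j,A_k].\tag{17}$$
These are the Schlesinger equations. Multiplying $Y$ on the left by $\operatorname{diag}(h_n^{-1/2},h_{n-1}^{1/2})$ restores the orthonormal polynomials, and produces the extra commutator with a diagonal matrix found in [Mag1, §4].

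## 6. Example. Three factors, with singular points $0$, $1$, $t$.

Let $\nu_n=2n+1+\sum_k\alpha_k$. The change $x_k\mapsto\lambda x_k+u$ turns $h_n$ into $\lambda^{\nu_n}h_n$ and $s_n$ into $\lambda s_n+nu$. Differentiating in $u$ and $\lambda$, and using (12), we find
$$\frac{\Theta_n}W=\frac{\nu_n}{z^2}+O(z^{-3}),\qquad \frac{\Omega_n-V}W=\frac nz+\frac{s_n}{z^2}+O(z^{-3}).$$
Now take $W=z(z-1)(z-t)$. The residues of (12) at $z=t$ determine the remaining coefficients:
$$\Theta_n=\nu_n(z-t)+t(t-1)\frac{\dot h_n}{h_n},\qquad
\Omega_n-V=(z-t)(nz+s_n-n)+t(t-1)\dot s_n.$$
When $\nu_n\neq0$, the zero of $\Theta_n$ is therefore
$$y=t-\frac{t(t-1)}{\nu_n}\,\frac{d}{dt}\log h_n.$$
This is the function for which [Mag1, §5] derives the sixth Painlevé equation, by an elimination in the Schlesinger equations that we do not repeat. The expression for $y$ agrees with the one obtained from ladder operators in [DZ].
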